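# Arboreal Diversities, Embeddings and Hypergraph Flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** A diversity assigns values to finite sets as a metric does to pairs, and it is *arboreal* when its tight span is a real tree. We prove that every diversity on $n$ points is approximated within a factor $O(\log n)$ by a sum of $O(\log^2 n)$ arboreal diversities, and that this factor is optimal. This is a version of Bourgain's embedding theorem that holds for all diversities. We also prove a version of Bartal's theorem: every diversity is dominated by a random arboreal diversity with expected distortion $O(\log^2 n)$, whereas phylogenetic diversities can require distortion linear in $n$. The proofs rest on a new construction of arboreal diversities with exponentially many free parameters. Our methods also give an approximate max-flow min-cut theorem for connecting arbitrary sets of terminals in a hypergraph, with partitions in place of cuts and with the optimal gap $\Theta(\log n)$.

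## 1. Introduction

Bourgain's theorem [3], in the form given by Linial, London and Rabinovich [16], says that for every metric $d$ on $n$ points there are $N=O(\log^2 n)$ maps $\psi_i$ into the real line such that

$$d(x,y)\le\sum_{i=1}^N|\psi_i(x)-\psi_i(y)|\le O(\log n)\,d(x,y).$$

Bartal [2] found a companion result in which the sum is replaced by a single random tree whose distances dominate $d$. His first bound on the expected distortion was $O(\log^2 n)$, and the optimal bound $O(\log n)$ is due to Fakcharoenphol, Rao and Talwar [10].

*Diversities*, introduced by Bryant and Tupper [5], extend metrics from pairs to finite sets. The cost of the cheapest way to connect a set of vertices in a weighted hypergraph is a diversity, and every finite diversity arises in this way. Bryant and Tupper [6, 7] asked for diversity versions of the two embedding theorems. The obvious replacement for a tree metric is a *phylogenetic diversity*, which assigns to a set the length of the smallest subtree containing it. Sums of these are the $\ell_1$ diversities.

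With these targets both theorems fail. An embedding into $\ell_1$ cannot in general have polylogarithmic distortion and polylogarithmic dimension [6, Prop. 14]. A random dominating phylogenetic diversity can require expected distortion $\lfloor n/2\rfloor$ [7]. Logarithmic distortion in $\ell_1$ is known for special classes, such as Steiner diversities of graphs [7] and diameter diversities [13], but the general bound given in [7] is $O(n)$. Jozefiak and Shepherd [13] conjectured a bound polylogarithmic in the size of a defining hypergraph, and they record that a construction of Kline appears to refute it.

There is a second way to say that a diversity is a tree. Dress [9] showed that the tree metrics are the metrics whose tight span is a real tree. Bryant, Huber, Moulton and Spillner [4] call a diversity *arboreal* if its tight span has this property. By extending Hirai's theorem on distances between subtrees [12], they characterize the arboreal diversities, and they give a three-point example which is not phylogenetic.

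We show that arboreal diversities are the right targets for the embedding theorems. For every diversity $\delta$ on $n$ points we construct $N=O(\log^2 n)$ arboreal diversities $\alpha_i$ and maps $\psi_i$ such that

$$\delta(A)\le\sum_{i=1}^N\alpha_i(\psi_i(A))\le O(\log n)\,\delta(A) \tag{1}$$

for all sets $A$ simultaneously (Theorem 4.3). The distortion is optimal, and both parameters match those in the metric theorem quoted above. We also obtain a random dominating arboreal diversity with expected distortion $O(\log^2 n)$ (Theorem 4.5). We do not know whether this second bound is optimal.

A principal motivation for the embedding problem in [6] was to extend the approximate max-flow min-cut theorem [1, 15, 16] to hypergraphs. The bounds obtained from $\ell_1$ embeddings in [13] grow linearly with the size of the hyperedges or of the terminal sets, whichever is smaller. We give a necessary condition for routing, stated in terms of partitions, and prove that it is sufficient up to a factor $O(\log n)$ with no restriction on these sizes (Theorem 5.1).

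The paper is organized as follows.

*Section 2* constructs a large family of arboreal diversities from collections of disjoint branches in a rooted tree. We verify that they are arboreal by exhibiting the subtree representation required by the characterization in [4].

*Section 3* bounds the value of a diversity by a sum of fractional covering costs, one for each scale. It also supplies the random partitions on which the covering problems will be posed.

*Section 4* turns solutions of the dual packing problems into collections of branches and proves the two embedding theorems.

*Section 5* applies the results of Section 3 to flows in hypergraphs.

## 2. Branch diversities

### 2.1. Background

A *diversity* $(X,\delta)$ consists of a set $X$ and a non-negative function $\delta$ on its finite subsets. We require that $\delta(A)=0$ exactly when $|A|\le1$, and that $\delta(A\cup C)\le\delta(A\cup B)+\delta(B\cup C)$ whenever $B\ne\emptyset$. Given the first axiom, the second is equivalent to monotonicity together with

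$$\delta(A\cup B)\le\delta(A)+\delta(B)\qquad\text{whenever }A\cap B\ne\emptyset. \tag{2}$$

The *induced metric* is $d(x,y)=\delta(\{x,y\})$. We write $\operatorname{diam}$ for diameter in this metric, so that

$$\operatorname{diam}(A)\le\delta(A)\le|A|\operatorname{diam}(A).$$

Every diversity embeds in its tight span [5]. In particular, the induced metric of an arboreal diversity embeds in a real tree. The only other fact about tight spans that we need concerns the distance

$$D_\delta(A,B)=\max\{\delta(A\cup B)-\delta(A)-\delta(B),\,0\}$$

between finite subsets of $X$ (see also [11]). A *subtree* of a complete real tree is a non-empty closed connected subset.

**Theorem 2.1** ([4, Thms. 3.3 and 5.7]). *A diversity $(X,\delta)$ is arboreal if and only if there are a complete real tree and subtrees $S_A$, one for each finite $A\subseteq X$, such that $D_\delta(A,B)$ is the distance between $S_A$ and $S_B$ for all $A,B$.*

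It follows that restrictions and positive multiples of arboreal diversities are arboreal.

### 2.2. The construction

By a *rooted tree* we mean the compact real tree $(T,\rho)$ obtained from a finite tree with positive edge lengths, together with a root $o\in T$. We write $[x,y]$ for the path between two points, $\operatorname{conv}(A)$ for the union of the paths between points of $A$, and $\operatorname{diam}_T$ for diameter in $T$.

A *branch* is a component $U$ of $T\setminus\{z\}$, for some $z\in T$, which does not contain $o$. We call $z=z_U$ its *base*. Both $U$ and $T\setminus U$ are convex, and every path between them passes through $z_U$.

A finite set $A\subseteq T$ *crosses* $U$ if it meets both $U$ and $T\setminus U$. Put

$$\varphi_U(A)=\begin{cases}\max\{\rho(a,z_U):a\in A\cap U\}&\text{if $A$ crosses $U$,}\\0&\text{otherwise.}\end{cases}$$

Note that $\varphi_U(A)\le\operatorname{diam}_T(A)$. A *crown* is a finite collection $Z$ of pairwise disjoint branches, and we put $v_Z=\sum_{U\in Z}\varphi_U$. For any family $\mathcal Z$ of crowns, define

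$$\alpha(A)=\max\Big\{\operatorname{diam}_T(A),\ \sup_{Z\in\mathcal Z}v_Z(A)\Big\}. \tag{3}$$

This is at most $|A|\operatorname{diam}_T(A)$. We call $\alpha$ the *branch diversity* of $\mathcal Z$.

For non-empty $A$ let $e_A(z)=\max_{a\in A}\rho(a,z)$. We shall use the following observation several times:

$$\text{if some branch of $Z$ contains $A$, then } v_Z(A\cup\{z\})\le e_A(z)\text{ for all }z\in T. \tag{4}$$

Indeed, if that branch also contains $z$, the left side is zero. Otherwise only that branch and the branch containing $z$, if there is one, contribute. Their contributions are the lengths of non-overlapping end segments of $[a,z]$ for some $a\in A$.

**Lemma 2.2.** *The pair $(T,\alpha)$ is a diversity with induced metric $\rho$.*

*Proof.* The function $\alpha$ is monotone, and it vanishes exactly on the sets with at most one point. By (4), $\alpha(\{x,y\})=\rho(x,y)$. It remains to check (2), which holds for $\operatorname{diam}_T$. Let $c\in A\cap B$ and $Z\in\mathcal Z$.

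If no branch of $Z$ contains $A$ or $B$, then $\varphi_U(A\cup B)=\max\{\varphi_U(A),\varphi_U(B)\}$ for every $U\in Z$. Hence $v_Z(A\cup B)\le v_Z(A)+v_Z(B)$.

Otherwise we may assume that $A\subseteq U_0\in Z$. Then $c\in B\cap U_0$, so $\varphi_U(A\cup B)=\varphi_U(B)$ for all $U\ne U_0$ in $Z$. If $A\cup B$ crosses $U_0$ then so does $B$, and every point of $A$ is within $\operatorname{diam}_T(A)$ of $c$. Therefore $v_Z(A\cup B)\le v_Z(B)+\operatorname{diam}_T(A)$.

In both cases $v_Z(A\cup B)\le\alpha(A)+\alpha(B)$. ∎

For non-empty finite $A\subseteq T$ put

$$f_A(z)=\alpha(A\cup\{z\}),\qquad S_A=\{z\in T:f_A(z)=\alpha(A)\}.$$

By Lemma 2.2, $f_A$ is $1$-Lipschitz and $f_A\ge\alpha(A)$.

**Lemma 2.3.** *The set $S_A$ is a subtree containing $A$, and $f_A(z)=\alpha(A)+\rho(z,S_A)$ for all $z\in T$.*

*Proof.* We first show that $\operatorname{conv}(A)\subseteq S_A$. Let $z\in[a,b]$ with $a,b\in A$. Adding $z$ to $A$ does not change the diameter. Since a branch $U$ and its complement are convex, $A\cup\{z\}$ crosses $U$ only if $A$ does. If $z\in U$, then one of $a,b$ lies in $U$ and is at least as far from $z_U$ as $z$ is. So adding $z$ changes no $\varphi_U$, and $z\in S_A$.

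Next suppose that $f_A(z)>\alpha(A)$ and that $z\in[a,z']$ for all $a\in A$. We claim that

$$f_A(z')=f_A(z)+\rho(z,z'). \tag{5}$$

The Lipschitz property gives one inequality. For the other, consider any term in the definition (3) of $\alpha(A\cup\{z\})$ which exceeds $\alpha(A)$. It suffices to show that this term is at most $f_A(z')-\rho(z,z')$.

- Suppose the term is the diameter, or is $v_Z(A\cup\{z\})$ where some branch of $Z$ contains $A$. Then it is at most $e_A(z)$, and $e_A(z)+\rho(z,z')=e_A(z')\le f_A(z')$.
- Suppose the term is $v_Z(A\cup\{z\})$ where no branch of $Z$ contains $A$. Adding a point to $A$ can then change $\varphi_U$ only for the branch $U\in Z$ containing that point. Since $v_Z$ has increased, there is $U\in Z$ with $z\in U$ and $\varphi_U(A\cup\{z\})=\rho(z,z_U)$. Choose $a\in A\setminus U$. The path $[a,z']$ passes through $z_U$ and then through $z$. Hence $z'\in U$ and $v_Z(A\cup\{z'\})=v_Z(A\cup\{z\})+\rho(z,z')$.

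This proves (5). It follows that if $z'\in S_A$, then the whole path from $\operatorname{conv}(A)$ to $z'$ lies in $S_A$. Thus $S_A$ is connected, and it is closed by continuity.

If $z'\notin S_A$, let $z_0$ be the last point of $S_A$ on the path from $\operatorname{conv}(A)$ to $z'$. Apply (5) to points $z$ on that path which tend to $z_0$ from outside $S_A$. We obtain $f_A(z')=\alpha(A)+\rho(z_0,z')=\alpha(A)+\rho(z',S_A)$. ∎

**Theorem 2.4.** *Every branch diversity is arboreal.*

*Proof.* Put $S_\emptyset=T$. By Theorem 2.1 it suffices to prove that $D_\alpha(A,B)=\rho(S_A,S_B)$ for non-empty $A$ and $B$. For every $z\in T$,

$$\alpha(A\cup B)\le f_A(z)+f_B(z)=\alpha(A)+\alpha(B)+\rho(z,S_A)+\rho(z,S_B).$$

Hence $D_\alpha(A,B)\le\rho(S_A,S_B)$, which settles the case in which the subtrees meet.

Suppose that they are disjoint, and let $z$ be an interior point of the shortest path between them. They lie in different components of $T\setminus\{z\}$, and at most one of these contains the root. We may therefore assume that $A$ lies in a branch with base $z$. Every branch containing $z$ then contains $A$.

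Let $Z\in\mathcal Z$. If some branch of $Z$ contains $A$, then $v_Z(A\cup\{z\})\le e_A(z)$ by (4). If not, then no branch of $Z$ contains $z$, and $v_Z(A\cup\{z\})=v_Z(A)$. Thus $f_A(z)=\max\{\alpha(A),e_A(z)\}$. Since $z\notin S_A$, we have $f_A(z)=\rho(a,z)$ for some $a\in A$. The path from $a$ to $S_B$ passes through $z$, so Lemma 2.3 gives

$$\alpha(A\cup B)\ge f_B(a)=f_B(z)+\rho(a,z)=f_B(z)+f_A(z)=\alpha(A)+\alpha(B)+\rho(S_A,S_B),$$

as required. ∎

**Example 2.5.** Let $T$ be a star rooted at its centre, and let $X$ be its set of $n$ leaves.

(a) If the legs have length $1/2$ and there are no crowns, then $\alpha(A)=1$ for all $A\subseteq X$ with $|A|\ge2$. This is the diversity which gives the lower bound $\lfloor n/2\rfloor$ in [7]. It is itself arboreal.

(b) Take three legs of length $2$ and one crown, formed from the outer $5/3$ of each leg. Pairs of leaves have value $4$ and $X$ has value $5$. This is the non-phylogenetic example in [4].

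(c) Take legs of length $1$ and fix $k\ge3$. For each $k$-set $A\subseteq X$ choose any $w_A\in[k-1,k]$, and take the crown formed from the outer $w_A/k$ of each leg ending in $A$. This crown gives at most $k-1$ to any other $k$-set, so $\alpha(A)=w_A$ for all $k$-sets $A$. With $k=\lfloor n/2\rfloor$, we see that arboreal diversities on $n$ points have exponentially many free parameters. ∎

### 2.3. The branch diversity of a map

Let $(X,\delta)$ be a finite diversity and let $\psi$ be a map from $X$ to a rooted tree $T$. For $A\subseteq X$ we abbreviate $v_Z(\psi(A))$ and $\operatorname{diam}_T(\psi(A))$ to $v_Z(A)$ and $\operatorname{diam}_T(A)$. Call a crown $Z$ *admissible* if

$$v_Z(E)\le2\delta(E)+\operatorname{diam}_T(E)\qquad\text{for all }E\subseteq X.$$

Let $\alpha$ be the branch diversity of the family of all admissible crowns, and put $\alpha_\psi(A)=\alpha(\psi(A))$. Then $\alpha$ is arboreal, and

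$$\alpha_\psi(A)\le2\delta(A)+\operatorname{diam}_T(A). \tag{6}$$

To bound $\alpha_\psi(A)$ from below, we need only find an admissible crown which is large on $A$.

## 3. Covers and partitions

From now on $(X,\delta)$ is a diversity with $|X|=n\ge2$ and induced metric $d$. We write $B(x,t)$ for a closed ball in $(X,d)$. A *scale* is a number $2^j$ with $j\in\mathbb Z$.

### 3.1. Connecting a set by covering it

An *$r$-cover* of $A\subseteq X$ is a family of numbers $y_E\ge0$, indexed by the non-empty subsets $E$ of $X$, such that

$$\sum_{E:\ d(a,E)\le r}y_E\ge1\qquad\text{for all }a\in A.$$

Its *cost* is $\sum_Ey_E(\delta(E)+r)$. Let $F_r(A)$ be the least cost of an $r$-cover of $A$.

For $|A|\ge2$, let $R(A)$ be the set of scales $r$ with

$$\frac{\operatorname{diam}(A)}{8|A|}<r<\frac{\operatorname{diam}(A)}2.$$

This set consists of at most $\lceil\log_2(4|A|)\rceil$ consecutive scales.

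The idea of reducing a connection problem to covering problems comes from work on node-weighted Steiner trees [14, 18]. In the form below it needs only one round of randomized rounding at each scale, because points that are missed can be passed on to the next scale.

**Proposition 3.1.** *If $|A|\ge2$, then $\delta(A)\le12\sum_{r\in R(A)}F_r(A)$.*

*Proof.* Put $M(r)=\max_{W\subseteq A}\,(\delta(W)-2r|W|)$, allowing $W=\emptyset$. We claim that

$$M(r)\le M(2r)+6F_r(A). \tag{7}$$

Let $W$ attain $M(r)$, and let $y$ be a cheapest $r$-cover of $A$. Select each set $E$ independently with probability $\min\{1,y_E\ln4\}$. Say that $a\in W$ is *missed* if no selected set is within distance $r$ of $a$. This has probability at most $1/4$.

Assign every other point of $W$ to one selected set within distance $r$ of it, and let $W_E$ be the set of points assigned to $E$. By (2), $\delta(W_E)\le\delta(E)+r|W_E|$. Let $W'$ consist of the missed points and one point from each non-empty $W_E$. Using (2) again, and then the definition of $M(2r)$,

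$$\delta(W)\le\delta(W')+r|W|+\sum_{E\text{ selected}}\delta(E)\le M(2r)+4r|W'|+r|W|+\sum_{E\text{ selected}}\delta(E).$$

The expected size of $W'$ is at most $|W|/4+\ln4\sum_Ey_E$. Taking expectations gives

$$\delta(W)\le M(2r)+2r|W|+\ln4\sum_Ey_E(\delta(E)+4r).$$

As $4\ln4<6$, this proves (7).

Let $r_0$ and $r_1$ be the smallest and largest scales in $R(A)$. Since $2r_0|A|\le\operatorname{diam}(A)/2$, we have $M(r_0)\ge\delta(A)/2$. Since $4r_1\ge\operatorname{diam}(A)$, we have $M(2r_1)=0$. Summing (7) over $R(A)$ completes the proof. ∎

We shall obtain covers from their duals.

**Lemma 3.2.** *Let $\mathcal Q$ be a collection of disjoint non-empty subsets of $X$, each of diameter at most $r$. There are numbers $\mu_P\in[0,r]$, for $P\in\mathcal Q$, such that*

$$\sum_{P\in\mathcal Q:\ P\cap E\ne\emptyset}\mu_P\le\delta(E)+r\qquad\text{for all non-empty }E\subseteq X, \tag{8}$$

*and such that $\bigcup\mathcal Q$ has an $r$-cover of cost $\sum_P\mu_P$.*

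*Proof.* Maximize $\sum_P\mu_P$ subject to $\mu\ge0$ and (8). Taking $E$ to be a singleton shows that $\mu_P\le r$. Linear programming duality gives $y\ge0$ of cost $\sum_P\mu_P$ such that $\sum_{E\cap P\ne\emptyset}y_E\ge1$ for each $P\in\mathcal Q$. A set meeting $P$ is within distance $r$ of every point of $P$, so $y$ is an $r$-cover. ∎

### 3.2. Random partitions

Put $\gamma_r(x)=\ln\big(|B(x,r)|/|B(x,r/16)|\big)$. The sum over scales telescopes:

$$\sum_r\gamma_r(x)=4\ln n. \tag{9}$$

Also, for each $x$, at most $4n$ scales have $\gamma_r(x)>0$.

A partition *splits* a set if the set meets more than one block. Given a partition $\pi_r$ of $X$ and a function $h_r:X\to[0,r]$, define

$$\sigma_r(x,y)=\begin{cases}|h_r(x)-h_r(y)|&\text{if $x$ and $y$ lie in the same block,}\\h_r(x)+h_r(y)&\text{otherwise,}\end{cases}$$

and put $\sigma_r(A)=\max_{x,y\in A}\sigma_r(x,y)$. This is distance in a star with one leg for each block, where $h_r$ gives the position along the leg.

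The next lemma uses the partitions of Calinescu, Karloff and Rabani [8], with the volume estimate of [10, 17] and the standard device of contracting very short distances. We include the proof since we need the functions $h_r$ as well.

**Lemma 3.3.** *For each scale $r$ there are a random partition $\pi_r$ and a random function $h_r:X\to[0,r]$ with the following properties, for all $x\in X$ and $t>0$.*

1. *Every block has diameter at most $r$. Points at distance at most $r/(2n)$ lie in the same block and have the same value of $h_r$.*
2. *If $t\le r/16$, then $\pi_r$ splits $B(x,t)$ with probability at most $16t\gamma_r(x)/r$.*
3. *$\Pr[h_r(x)<r]\le\gamma_r(x)/(4\ln n)\le1/4$.*
4. *We always have $\sigma_r(B(x,t))\le\min\{2r,\,256\,t\ln n\}$. If $t\le r/32$, then $\mathbb E\,\sigma_r(B(x,t))\le96\,t\gamma_r(x)$.*

*Proof.* Give a pair $x,y$ length $0$ if $d(x,y)\le r/(2n)$, and length $d(x,y)$ otherwise. Let $d'$ be the resulting shortest path distance. Shortest paths need at most $n-1$ steps, so $d-r/2\le d'\le d$.

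Choose $\theta$ uniformly in $[r/8,r/4]$ and, independently, a uniformly random ordering of $X$. Assign each $x$ to the first $y$ with $d'(x,y)\le\theta$. The classes of this assignment form $\pi_r$. With $\Lambda=64\ln n$, and with $P$ the block of $x$, put

$$h_r(x)=\min\{r,\ \Lambda\,d'(x,X\setminus P)\},$$

where $h_r(x)=r$ if $P=X$. Blocks have $d'$-diameter at most $r/2$, and points at $d'$-distance zero are treated identically. This gives (1).

Fix $x$, and let $V(s)$ be the number of points in the closed $d'$-ball of radius $s$ about $x$. Let $0<s\le r/16$. If the first point within $d'$-distance $\theta+s$ of $x$ is within distance $\theta-s$, then the whole $d'$-ball of radius $s$ is assigned to that point. The probability that this ball is split is therefore at most

$$\mathbb E\Big[1-\frac{V(\theta-s)}{V(\theta+s)}\Big]\le\frac8r\int_{r/8}^{r/4}\ln\frac{V(\theta+s)}{V(\theta-s)}\,d\theta\le\frac{16s}r\ln\frac{V(5r/16)}{V(r/16)}\le\frac{16s}r\gamma_r(x). \tag{10}$$

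Taking $s=t$ gives (2). Since $\Lambda>32$, we may also take $s=r/\Lambda$, which gives (3).

We have $\sigma_r(y,z)\le2\Lambda d(y,z)$ for all $y,z$, and so $\sigma_r(B(x,t))\le\min\{2r,4\Lambda t\}$. If $t\le r/32$, take $s=t+r/\Lambda$ in (10). Unless the $d'$-ball of radius $s$ is split, $B(x,t)$ lies in one block and $h_r=r$ throughout it, so that $\sigma_r(B(x,t))=0$. Hence

$$\mathbb E\,\sigma_r(B(x,t))\le\min\{2r,4\Lambda t\}\cdot\frac{16\gamma_r(x)}r\Big(t+\frac r\Lambda\Big)\le(32+64)\,t\gamma_r(x).$$

This proves (4). ∎

## 4. Embeddings into arboreal diversities

### 4.1. Sums of arboreal diversities

Let $\mathcal R$ be the finite set of scales which belong to some $R(A)$, and put

$$m=\lceil8\ln(16n^2)\rceil,\qquad L=\lceil\log_2(4n^2)\rceil.$$

**Lemma 4.1.** *For each $r\in\mathcal R$ there are outcomes $(\pi_{r,i},h_{r,i})$, $1\le i\le m$, of the construction in Lemma 3.3 such that:*

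1. *for all $x\in X$ and $r\in\mathcal R$, at least $m/2$ indices $i$ have $h_{r,i}(x)=r$;*
2. *for all non-empty $A\subseteq X$, we have $\sum_{r,i}\sigma_{r,i}(A)\le1280\,m\ln n\cdot\operatorname{diam}(A)$.*

*Proof.* Sample all the outcomes independently. By Lemma 3.3(3) and Hoeffding's inequality, (1) fails for a given pair $x,r$ with probability at most $e^{-m/8}$. It cannot fail if $\gamma_r(x)=0$. The total probability of failure is thus at most $4n^2e^{-m/8}\le1/4$.

For distinct $x,y$ put $t=d(x,y)$, $b=256\,t\ln n$ and $S=\sum_{r,i}\sigma_{r,i}(B(x,t))$. The summands are independent and lie in $[0,b]$. By Lemma 3.3(4) and (9),

$$\mathbb ES\le m\Big(384\,t\ln n+\sum_{r<32t}2r\Big)\le mt\,(384\ln n+128)\le\tfrac94mb.$$

Using $\mathbb Ee^{S/b}\le e^{(e-1)\mathbb ES/b}$, we obtain $\Pr[S\ge5mb]\le e^{-m}$. With probability at least $3/4$ we therefore have $S<5mb$ for all pairs $x,y$. This implies (2), since any $A$ with $|A|\ge2$ lies in a ball $B(x,d(x,y))$ with $x,y\in A$. ∎

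Fix such outcomes. We now build a rooted tree for each residue $k$ modulo $L$ and each $i\le m$. Let $r_1>r_2>\dots>r_s$ be the scales $2^j\in\mathcal R$ with $j\equiv k\pmod L$. If there are none, take the tree to be a single point. We suppress the index $i$ during the construction.

Since $r_{l+1}\le r_l/(4n^2)$, Lemma 3.3(1) shows that each block $P$ of $\pi_{r_{l+1}}$ lies in a block $P'$ of $\pi_{r_l}$, and that $h_{r_l}$ is constant on $P$. For every $l$ and every block $P$ of $\pi_{r_l}$, take a copy $I_P$ of the interval $[0,r_l]$, and glue these intervals as follows.

- For the blocks of $\pi_{r_1}$, identify the points $0$ to form the root.
- For $P\subseteq P'$ as above, attach the point $0$ of $I_P$ to the point $h_{r_l}(P)$ of $I_{P'}$.

Call the resulting tree $T_{k,i}$. Let $\psi_{k,i}(x)$ be the point $h_{r_s}(x)$ on the interval of the block of $\pi_{r_s}$ containing $x$.

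The path from the root to $\psi_{k,i}(x)$ runs, for each $l$, along the segment $[0,h_{r_l}(x)]$ of the interval of the block containing $x$. The distance between two points is the length of the symmetric difference of their paths from the root, so

$$\rho(\psi_{k,i}(x),\psi_{k,i}(y))=\sum_{l=1}^s\sigma_{r_l}(x,y). \tag{11}$$

Write $\alpha_{k,i}$ for the function $\alpha_\psi$ of Section 2.3 with $\psi=\psi_{k,i}$.

**Lemma 4.2.** *Let $|A|\ge2$ and $r=2^j\in R(A)$, and let $k\equiv j\pmod L$. Then $A_i=\{a\in A:h_{r,i}(a)=r\}$ has an $r$-cover of cost at most $\alpha_{k,i}(A)$.*

*Proof.* Write $T$, $\psi$ and $h$ for $T_{k,i}$, $\psi_{k,i}$ and $h_{r,i}$. Let $\mathcal Q$ consist of the blocks of $\pi_{r,i}$ which meet $A_i$, and take $\mu$ from Lemma 3.2.

For each $P\in\mathcal Q$ with $\mu_P>0$, let $U_P$ be the branch consisting of the part $(r-\mu_P,r]$ of $I_P$ and everything attached to that part. These branches form a crown $Z$. We have $\psi(x)\in U_P$ exactly when $x\in P$ and $h(x)>r-\mu_P$. The smaller scales used in $T$ sum to at most $r/(2n^2)$, so for such $x$,

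$$h(x)-r+\mu_P\ \le\ \rho(\psi(x),z_{U_P})\ \le\ h(x)-r+\mu_P+\frac r{2n^2}. \tag{12}$$

We show that $Z$ is admissible. If $E$ lies in one block, then $\psi(E)$ meets at most one branch of $Z$, and $v_Z(E)\le\operatorname{diam}_T(E)$.

Suppose instead that $E$ is split, and let $h^*=\max_{x\in E}h(x)$. Comparing a maximizer with a point of $E$ in another block, (11) gives $h^*\le\operatorname{diam}_T(E)$. Lemma 3.3(1) gives $\delta(E)>r/(2n)$. Also $h^*-r+\mu_P\le\mu_Ph^*/r$, because $(r-\mu_P)(r-h^*)\ge0$. There are at most $n$ blocks, so (12) and (8) yield

$$v_Z(E)\le\frac{h^*}r\sum_{P\cap E\ne\emptyset}\mu_P+\frac r{2n}\le\frac{h^*}r\,(\delta(E)+r)+\delta(E)\le2\delta(E)+\operatorname{diam}_T(E).$$

Thus $Z$ is admissible.

Since $\operatorname{diam}(A)>r$, the set $A$ is split. Each $P\in\mathcal Q$ contains a point of $A$ with $h=r$. Therefore $\psi(A)$ crosses every $U_P$, and (12) gives $\alpha_{k,i}(A)\ge v_Z(A)\ge\sum_P\mu_P$. Lemma 3.2 provides the required cover. ∎

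We can now prove the main theorem.

**Theorem 4.3.** *There is an absolute constant $C$ with the following property. For every diversity $(X,\delta)$ on $n\ge2$ points there are $N\le C\log^2n$ arboreal diversities $(T_i,\alpha_i)$ and maps $\psi_i:X\to T_i$ such that*

$$\delta(A)\le\sum_{i=1}^N\alpha_i(\psi_i(A))\le C\log n\cdot\delta(A)\qquad\text{for all }A\subseteq X.$$

*The factor $\log n$ is best possible up to a constant, even if $N$ is unrestricted.*

*Proof.* Let $|A|\ge2$ and $r\in R(A)$, and let $k$ be the residue corresponding to $r$. Add the $m$ covers given by Lemma 4.2 and multiply by $2/m$. By Lemma 4.1(1), the result is an $r$-cover of $A$. Hence

$$\sum_{i=1}^m\alpha_{k,i}(A)\ge\frac m2F_r(A).$$

The set $R(A)$ consists of at most $L$ consecutive scales, so its members have different residues. Proposition 3.1 now gives

$$\sum_{k,i}\alpha_{k,i}(A)\ge\frac m2\sum_{r\in R(A)}F_r(A)\ge\frac m{24}\,\delta(A).$$

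In the other direction, (6), (11) and Lemma 4.1(2) give

$$\sum_{k,i}\alpha_{k,i}(A)\le2Lm\,\delta(A)+\sum_{r,i}\sigma_{r,i}(A)\le m\,(2L+1280\ln n)\,\delta(A).$$

By Theorem 2.4, the $Lm$ branch diversities involved are arboreal. Multiplying each by $24/m$ proves the first assertion.

For optimality, recall that the induced metric of an arboreal diversity embeds in a real tree, and that finite subsets of real trees embed isometrically in $\ell_1$. Restricting the displayed inequalities of the theorem to pairs thus gives an $\ell_1$ embedding of $(X,d)$ with the same distortion. Take $\delta(A)=\operatorname{diam}(A)$ for the path metric of a bounded-degree expander. Every $\ell_1$ embedding of this metric has distortion $\Omega(\log n)$ [16]. ∎

### 4.2. A single arboreal diversity

We first show that any ultrametric dominating $d$ can be extended to an arboreal approximation of all of $\delta$. Write $\operatorname{diam}_u$ for diameter with respect to an ultrametric $u$.

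**Proposition 4.4.** *Let $u\ge d$ be an ultrametric on $X$. There is an arboreal diversity $(X,\alpha)$ with induced metric $u$ such that, for all non-empty $A\subseteq X$,*

$$\frac{\delta(A)}{24\log_2(8|A|)}\le\alpha(A)\le2\delta(A)+\operatorname{diam}_u(A).$$

*Proof.* Represent $u$ by a rooted tree $T$ whose leaves are the points of $X$, all at height $0$, so that the paths from $x$ and $y$ to the root merge at height $u(x,y)/2$. Let $\psi$ be the inclusion, and put $\alpha=\alpha_\psi$. This is an arboreal diversity with induced metric $u$, and the upper bound is (6).

Let $|A|\ge2$ and $r\in R(A)$. The classes of the equivalence relation $u(x,y)\le r$ have $d$-diameter at most $r$. Let $\mathcal Q$ consist of the classes meeting $A$, of which there are at least two, and take $\mu$ from Lemma 3.2.

For each $P\in\mathcal Q$ with $\mu_P>0$, choose $a_P\in A\cap P$. Let $U_P$ be the branch containing $a_P$ whose base has height $\mu_P/2$. It exists because the root has height greater than $r$. Every leaf in $U_P$ belongs to $P$ and has distance $\mu_P/2$ from the base. Two branches which meet have a leaf in common, so the $U_P$ form a crown $Z$.

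If $E$ lies in one class, then $v_Z(E)\le\operatorname{diam}_u(E)$. Otherwise $\operatorname{diam}_u(E)>r$, and (8) gives $v_Z(E)\le(\delta(E)+r)/2$. So $Z$ is admissible, and

$$\alpha(A)\ge v_Z(A)=\tfrac12\sum_P\mu_P\ge\tfrac12F_r(A).$$

Since $|R(A)|\le\log_2(8|A|)$, the lower bound follows from Proposition 3.1. ∎

**Theorem 4.5.** *For every diversity $(X,\delta)$ on $n\ge2$ points there is a random arboreal diversity $(X,\beta)$ such that $\beta\ge\delta$ always, and*

$$\mathbb E\,\beta(A)\le O(\log n)\big(\delta(A)+\log n\cdot\operatorname{diam}(A)\big)\le O(\log^2n)\,\delta(A)\qquad\text{for all }A\subseteq X.$$

*Proof.* Take independent partitions $\pi_r$ from Lemma 3.3 at all scales. For distinct $x,y$, let $u(x,y)$ be twice the largest scale at which they lie in different blocks. This scale exists by Lemma 3.3(1).

A partition separating $x$ from $z$ also separates $y$ from one of them, so $u$ is an ultrametric. The points $x$ and $y$ share a block at scale $u(x,y)$, so $u\ge d$.

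Let $x\in A$ and $t=\operatorname{diam}(A)$. By Lemma 3.3(2) and (9),

$$\mathbb E\operatorname{diam}_u(A)\le\sum_r2r\Pr[\pi_r\text{ splits }A]\le\sum_{r<16t}2r+\sum_{r\ge16t}32\,t\gamma_r(x)\le(64+128\ln n)\,t.$$

Now take $\alpha$ from Proposition 4.4 and put $\beta=24\log_2(8n)\,\alpha$. ∎

The expander example gives a lower bound of $\Omega(\log n)$ in Theorem 4.5, and we have not closed the gap. The extra logarithm appears because the proof of Proposition 4.4 bounds a sum over scales by its largest term. Removing it may require arboreal diversities which, unlike those in (3), add up lengths along nested branches.

## 5. Flows in hypergraphs

Let $(X,\mathcal E)$ be a connected hypergraph on $n\ge2$ vertices, in which each hyperedge $E$ has at least two vertices and a capacity $c_E\ge0$. Suppose that each $A\subseteq X$ with $|A|\ge2$ has a demand $q_A\ge0$.

A *connector* for $A$ is a set of hyperedges forming a connected hypergraph whose vertices include $A$. The demand $q$ is *routable* if, for every $A$, we can give the connectors for $A$ non-negative weights with sum $q_A$, so that the total weight using each hyperedge $E$ is at most $c_E$. This is the multicommodity Steiner packing problem of [6].

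Say that $q$ satisfies the *partition condition* for a partition $\pi$ of $X$ if there are numbers $y_{A,E}\ge0$, indexed by the sets $A$ and hyperedges $E$ that $\pi$ splits, such that

$$\sum_Ay_{A,E}\le c_E\qquad\text{and}\qquad\sum_{E:\ E\cap P\ne\emptyset}y_{A,E}\ge q_A. \tag{13}$$

The first inequality is required for every split hyperedge $E$. The second is required for every split set $A$ and every block $P$ meeting $A$.

In words, each demand must reserve enough capacity to leave every block that it occupies. Nothing is required about how the reserved hyperedges join up. If $\pi$ has two blocks, (13) is the usual cut condition, that the demand across the cut is at most the capacity across it.

**Theorem 5.1.** *If $q$ is routable, then it satisfies the partition condition for every partition. Conversely, there is an absolute constant $C$ such that if $q$ satisfies the partition condition for every partition, then $q/(C\log n)$ is routable. The factor $\log n$ is best possible up to a constant.*

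*Proof.* Given a routing, let $y_{A,E}$ be the weight of the connectors for $A$ which use $E$. If $A$ is split and meets the block $P$, then every connector for $A$ contains a split hyperedge meeting $P$. This gives (13).

For the converse, give the hyperedges arbitrary positive lengths $\ell_E$, and let $\delta(A)$ be the least length of a connector for $A$, with $\delta(A)=0$ for $|A|\le1$. Then $\delta$ is a diversity and $\delta(E)\le\ell_E$. By linear programming duality, it suffices to prove that for every such choice of lengths,

$$\sum_Aq_A\delta(A)\le C\log n\sum_Ec_E\ell_E. \tag{14}$$

For each $r\in\mathcal R$, take $\pi_r$ from Lemma 3.3 applied to $\delta$, and take numbers $y^r_{A,E}$ satisfying (13) for $\pi_r$. If $q_A>0$ and $r\in R(A)$, then $A$ is split and $E\mapsto y^r_{A,E}/q_A$ is an $r$-cover of $A$. In an $r$-cover, any set $E$ may be replaced by its singletons, which together cost at most $nr$ per unit weight. Putting $w_r(E)=\min\{\delta(E)+r,\ nr\}$, we therefore have

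$$q_AF_r(A)\le\sum_{E\text{ split by }\pi_r}y^r_{A,E}\,w_r(E).$$

Proposition 3.1 and the capacity constraints in (13) give

$$\sum_Aq_A\delta(A)\le12\sum_Ec_E\sum_{r:\ \pi_r\text{ splits }E}w_r(E). \tag{15}$$

Fix $E$ and put $t=\delta(E)$, so that $E\subseteq B(x,t)$ for any $x\in E$. We bound the expectation of the inner sum in three ranges.

- The scales $r\le t/n$ contribute at most $\sum nr\le2t$.
- The scales with $t/n<r<16t$ contribute at most $\sum(t+r)\le t\log_2(32n)+32t$.
- For $r\ge16t$ we have $w_r(E)\le2r$. By Lemma 3.3(2) and (9), these scales contribute at most $\sum32\,t\gamma_r(x)\le128\,t\ln n$ in expectation.

The total is $O(\log n)\,\ell_E$. Taking expectations in (15) proves (14).

For optimality, we use unit-capacity expander graphs with demands on pairs. There are such instances which satisfy the cut condition but in which only an $O(1/\log n)$ fraction of the demand is routable [15, 16]. We check that $q/2$ satisfies every partition condition.

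Write $\partial P$ for the set of edges leaving a block $P$, and $c(\partial P)$ for their total capacity. For a split pair $A$ and a split edge $E$, put

$$y_{A,E}=\frac{q_A}2\sum_{P:\ P\cap A\ne\emptyset,\ E\in\partial P}\frac{c_E}{c(\partial P)}.$$

Each block meeting $A$ receives at least $q_A/2$. By the cut condition, each of the two blocks meeting $E$ contributes at most $c_E/2$ to $\sum_Ay_{A,E}$. Hence (13) holds for $q/2$. ∎

The last paragraph applies to any graph with demands on pairs and positive capacities. Theorem 5.1 therefore contains the $O(\log n)$ max-flow min-cut theorem for graphs [1, 16], and extends it to hyperedges and terminal sets of every size.
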